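\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Bag}{Bag}

\title{No Escape from Threatening Skeletons:\\ Tight Bounds for Cop Decompositions of Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cop decomposition partitions a $K_r$-minor-free graph into supernodes of radius $\Delta$ around shortest-path skeletons. Its applications depend on the buffer $\gamma$ between non-adjacent supernodes and on the number of supernodes that threaten a vertex. The known constructions have buffer $\Delta/r$ and $2^{O(r)}$ threateners. Conroy and Filtser asked whether the buffer can be raised to $\Omega(\Delta)$.

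We show that both losses are unavoidable. The optimal buffer is exactly $\Delta/(r-2)$. For every fixed $\alpha>0$, the optimal worst-case number of threateners within distance $\alpha\Delta$ is $2^{\Theta(r\log(1+\alpha))}$, and our bounds on the exponent agree to first order as $\alpha\to0$. The exponential lower bound holds for unweighted graphs of treewidth $r-2$, even if the width of the decomposition may be any function of $r$.
\end{abstract}

\section{Introduction}

Cop decompositions originate in Andreae's strategy for the cops-and-robber game \cite{And86}. Abraham, Gavoille, Gupta, Neiman, and Talwar \cite{AGGNT19} turned them into a tool for the shortest-path metrics of minor-free graphs. They now underlie Steiner point removal, tree covers and distance oracles \cite{CCLMST24}, sparse covers \cite{Fil24}, metric weak coloring numbers \cite{BP24}, and the optimal $O(\log r)$ padded decompositions of Conroy and Filtser \cite{CF25}.

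We use the terminology of \cite{CCLMST24,CF25}. A \emph{partition tree} of a weighted graph $G$ is a rooted tree whose nodes, called \emph{supernodes}, partition $V(G)$. The \emph{domain} $\dom(\eta)$ is the subgraph induced by $\eta$ and its descendants. The set $\Bag(\eta)$ consists of $\eta$ and those of its ancestors that are adjacent to $\dom(\eta)$.

\begin{definition}[Cop decomposition]\label{def:cop}
A partition tree is a \emph{$(\Delta,w)$-cop decomposition} if the following hold.
\begin{itemize}
\item \textnormal{[Skeleton.]} Each supernode $\eta$ contains a rooted shortest-path tree $T_\eta$ of $\dom(\eta)$ with at most $w-1$ leaves other than the root.
\item \textnormal{[Radius.]} Each vertex of $\eta$ is within distance $\Delta$ of $T_\eta$ in $G[\eta]$.
\item \textnormal{[Width.]} Of any two adjacent supernodes, one is an ancestor of the other. Moreover, $|\Bag(\eta)|\le w$ for every $\eta$.
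\end{itemize}
A supernode $\eta$ is a \emph{$\rho$-threatener} of a vertex $v$ if $v\in\dom(\eta)$ and $d_{\dom(\eta)}(\eta,v)\le\rho$.
\end{definition}

Every $K_r$-minor-free graph has a $(\Delta,r-1)$-cop decomposition in which each vertex has $2^{O(r)}$ threateners at range $O(\Delta)$ \cite{CCLMST24,Fil24}. This exponential count is inherited by the sparse covers with constant padding in \cite{Fil24}. Conroy and Filtser \cite{CF25} report repeated unsuccessful efforts to lower the number of threateners by modifying the construction, and their padded decomposition works around the issue. We show that no modification can avoid an exponential count in the worst case.

For $\alpha>0$, let $\beta(\alpha)>1$ be the unique positive solution of
\[
\beta=(1+1/\beta)^{\alpha}.
\]
For example, $\beta(1)=1.618\ldots$ is the golden ratio.

\begin{theorem}\label{thm:lower}
Let $r\ge3$, $w\ge1$ and $\alpha>0$. For every sufficiently large integer $\Delta$ there is an unweighted graph of treewidth at most $r-2$ (hence $K_r$-minor-free) such that, in each of its $(\Delta,w)$-cop decompositions, some vertex has more than
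\[
\frac{\beta(\alpha)^{r-2}}{16\,r\,(1+\alpha)}
\]
$\alpha\Delta$-threateners.
\end{theorem}

Thus, for any fixed $\alpha>0$, some vertex is within distance $(1+\alpha)\Delta$ of exponentially many skeletons, each measured in its own domain. A new construction shows that the exponent has the right order.

\begin{theorem}\label{thm:upper}
Let $r\ge 3$ and $\Delta>0$. Every weighted $K_r$-minor-free graph has a $(\Delta,r-1)$-cop decomposition, computable in polynomial time, with the following property. For all $\alpha>0$ simultaneously, each vertex has at most $r^2\,2^{\alpha(r-2)}$ $\alpha\Delta$-threateners. For $\alpha\ge1$ the number is also at most $r^2(e\alpha)^{r-2}$.
\end{theorem}

For $\alpha\le1$, the two theorems place the optimal number of threateners between
\[
\frac{2^{(\alpha-\alpha^2/2)(r-2)}}{32r}\qquad\text{and}\qquad r^2\,2^{\alpha(r-2)}
\]
(see Observation~\ref{obs:beta}). In particular, $\mathrm{poly}(r)$ threateners can be guaranteed if and only if $\alpha=O(\log r/r)$. For every fixed $\alpha$ and large $r$, the optimum is $2^{\Theta(r\log(1+\alpha))}$, with absolute implied constants.

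\subsection{The Buffer}

\begin{definition}[\cite{CCLMST24}]
A $(\Delta,w)$-cop decomposition is a \emph{$(\Delta,\gamma,w)$-buffered cop decomposition} if $d_{\dom(X)}(X,v)\ge\gamma$ whenever $v\in\dom(\eta)$ and $X$ is an ancestor of $\eta$ outside $\Bag(\eta)$.
\end{definition}

Chang et al.\ \cite{CCLMST24} obtained the parameters $(\Delta,\Delta/r,r-1)$. The fourth open question of \cite{CF25} asks for $(\Delta,\Delta/O(1),r-1)$. The answer is negative, and we find the exact threshold.

\begin{theorem}\label{thm:buffer}
Let $r\ge3$ and $\Delta,\gamma>0$. All weighted $K_r$-minor-free graphs have $(\Delta,\gamma,r-1)$-buffered cop decompositions if and only if
\[
\Delta\ge(r-2)\gamma .
\]
If domains are required to be connected, the same threshold holds for every width $w\ge r-1$.
\end{theorem}

\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}\hline
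\textbf{Quantity}&\textbf{Previously achieved}&\textbf{Achieved here}&\textbf{Lower bound here}\\\hline
Ratio $\Delta/\gamma$&$r$ \cite{CCLMST24}&$r-2$&$r-2$\\\hline
$\Delta$-threateners&$2^{O(r)}$ \cite{Fil24}&$2^{r}$&$1.618^{r}$\\\hline
$\alpha\Delta$-threateners, $\alpha\le1$&$2^{O(r)}$ \cite{Fil24}&$2^{\alpha r}$&$2^{(\alpha-\alpha^2/2)r}$\\\hline
\end{tabular}
\caption{Cop decompositions of $K_r$-minor-free graphs. The last two rows omit $\mathrm{poly}(r)$ factors.}
\end{table}

These results determine the limits of the cop decomposition itself. They do not settle the strong-diameter questions of \cite{CF25}, although they rule out one approach suggested there. They concern the worst vertex, and give no lower bound on the expected number of threateners of a fixed vertex in a random decomposition.

\subsection{Related Work and Additional Background}

\paragraph{Weak coloring numbers.} Threateners are a metric analogue of weakly reachable vertices; Bourneuf and Pilipczuk \cite{BP24} develop this connection. Grohe et al.\ \cite{GKRSS18} proved tight lower bounds on weak coloring numbers in graphs of bounded treewidth. There the ordered objects are single vertices. Here each object may absorb everything within distance $\Delta$, which can be much larger than the range $\alpha\Delta$ at which we count.

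\paragraph{Partitions of tree-like graphs.} Attaching many copies of a gadget to a clique, so that some copy avoids the parts already in use, is a standard method for lower bounds. See \cite{GKRSS18,Cam22}, and the related recursive construction for chordal partitions in \cite{SSW19}. Our hard graph is of this kind. The new ingredient is the procedure that finds a heavily threatened vertex in it.

\section{Technical Ideas}

\paragraph{Exhausting a supernode.} Imagine building a graph while an opponent assigns its vertices to supernodes. We hold a stack of at most $r-1$ vertices, and join every new vertex to the whole stack. Suppose the top vertex belongs to a supernode $Z$. If some continuation would let $Z$ acquire another vertex, we play that continuation and replace the top by the acquired vertex. Each replacement moves us farther from the skeleton of $Z$, so after at most $\Delta$ replacements $Z$ cannot follow. We can therefore fill the stack with vertices from distinct supernodes, each a descendant of the one below.

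\paragraph{One radius pays for $r-2$ buffers.} Now delete the entries below the top one at a time, and exhaust $Z$ again after each deletion. Each deletion cuts off a supernode, so $Z$ must advance by about $\gamma$ to provide a buffer. All $r-2$ advances are charged to the radius of $Z$.

\paragraph{Accumulating threateners.} Give each stack entry a weight that counts its threateners, discounted exponentially by distance. A deletion adds two weights together, and the advance of $Z$ then discounts the sum. If the result noticeably exceeds the weight of the deleted entry, we keep it and refill the stack. This improves the stack lexicographically, which cannot go on forever if there are few threateners. Eventually a single supernode must prevent an improvement at all $r-2$ deletions. Its radius suffices only if the discount is steep or the weights span an exponential range. With our choice of discount, either case requires exponentially many threateners.

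\paragraph{The construction.} As in \cite{CCLMST24}, a supernode grows at most once for each older supernode that it initially touches. Our rule is that when a supernode is cut off, \emph{all} younger active supernodes grow by $\gamma$. This also pushes away supernodes that were cut off earlier. The discounted weights from the lower bound then become a potential function that stays bounded.

\section{Preliminaries}

Graphs are finite and connected, with nonnegative edge lengths $\ell$. We write $\eta(v)$ for the supernode containing $v$, and call it the \emph{owner} of $v$. The notation $X\prec Y$ means that $X$ is a proper ancestor of $Y$, and $X\preceq Y$ also allows equality. For $v\in\dom(X)$, put
\[
\delta_X(v)=d_{\dom(X)}(X,v).
\]
Given a chain $Y_1\prec\dots\prec Y_p$, its \emph{lists} are
\begin{equation}\label{eq:lists}
L_1=\{X:X\preceq Y_1\},\qquad L_i=\{X:Y_{i-1}\prec X\preceq Y_i\}\quad(2\le i\le p).
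\end{equation}
They partition $\{X:X\preceq Y_p\}$. By Definition~\ref{def:cop}, supernodes are connected and skeletons have maximum degree at most $w$.

\begin{observation}\label{obs:beta}
The function $\beta$ is increasing, and $\beta(\alpha)\ge\max\{2^{\alpha-\alpha^2/2},\sqrt\alpha\}$.
\end{observation}
\begin{proof}
The expression $\alpha=\ln\beta/\ln(1+1/\beta)$ increases with $\beta>1$. Since $\beta\le2^\alpha$, the AM--GM inequality gives $\beta\ge(1+2^{-\alpha})^\alpha\ge2^{\alpha(1-\alpha/2)}$. Finally,
$\beta^2\ln2\ge\beta\ln\beta=\alpha\beta\ln(1+1/\beta)\ge\alpha\ln2$.
\end{proof}

\section{From stacks to lower bounds}

Throughout this section, $k=r-1$ and $m=r-2$.

\subsection{The hard graph}

For an integer $D$, we define an unweighted graph $G(k,w,D)$ together with a rooted tree of \emph{positions}. A position $P$ carries a \emph{stack} $S(P)=(v_1,\dots,v_p)$ of vertices, where $1\le p\le k$. It also carries $k$ counters with values in $\{0,\dots,D\}$. At the root, the stack is a single vertex and all counters equal $D$. There are two kinds of moves.
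\begin{itemize}
\item \textsc{Push}, possible when $p<k$, has \emph{index} $p+1$. It creates a new vertex $u$ adjacent to $v_1,\dots,v_p$, and the stack becomes $(v_1,\dots,v_p,u)$.
\item $\textsc{Collapse}_i$, for $1\le i\le p$, has index $i$. The stack becomes $(v_1,\dots,v_{i-1},v_p)$. For $i=p$ the stack is unchanged.
\end{itemize}
A move of index $i$ is available only if counter $i$ is positive. It decreases that counter by one and resets all counters $j>i$ to $D$. For each available move, $P$ has $w+1$ children, and different \textsc{Push} children create different vertices.

The counter vector decreases lexicographically with each move, so the tree is finite. The stacks are cliques, and they form a tree decomposition of width at most $k-1=r-2$.

The \emph{region} $R(P)$ is the set of vertices created at proper descendants of $P$. Regions of distinct children of a position are disjoint. By construction,
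\begin{equation}\label{eq:sep}
\text{every neighbor of $R(P)$ outside $R(P)$ lies in $S(P)$.}
\end{equation}

\subsection{Exhausting supernodes}

Fix any $(\Delta,w)$-cop decomposition of $G(k,w,D)$. Let $P$ be a position with stack $(v_1,\dots,v_p)$. Slot $i\le p$ is \emph{closed} at $P$ if no sequence of available moves from $P$, all of index greater than $i$, creates a vertex of $\eta(v_i)$. Here all choices of children are allowed. A closed slot $i$ stays closed under moves of index greater than $i$.

The position $P$ is \emph{almost good} if
\begin{enumerate}
\item[(a)] $\eta(v_1)\prec\dots\prec\eta(v_p)$;
\item[(b)] slots $1,\dots,p-1$ are closed; and
\item[(c)] the skeleton of $\eta(v_p)$ is disjoint from $R(P)$.
\end{enumerate}
It is \emph{good} if slot $p$ is closed as well. Let $h(v)\in[0,\Delta]$ be the distance from $v$ to $T_{\eta(v)}$ in $G[\eta(v)]$.

In the next two lemmas we assume that the counter of the slot being modified does not run out. Lemma~\ref{lem:budget} justifies this.

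\begin{lemma}[Closing]\label{lem:close}
Let $P$ be almost good with stack $(v_1,\dots,v_{p-1},z)$, and let $Z=\eta(z)$. Using moves of index at least $p$, we can reach a good position with stack $(v_1,\dots,v_{p-1},z')$, where $z'\in Z$. If $g$ of these moves have index $p$, then
\[
d_{G[Z]}(z,z')\le g\qquad\text{and}\qquad h(z')\ge h(z)+g.
\]
In particular, $g\le\Delta$.
\end{lemma}
\begin{proof}
Suppose that slot $p$ is not closed. Follow moves of index greater than $p$ until a vertex $u\in Z$ is created, and then apply $\textsc{Collapse}_p$. The new position has stack $(v_1,\dots,v_{p-1},u)$ and is almost good. The vertex $u$ is adjacent to $z$, because $z$ was on the stack when $u$ was created.

We have $u\in R(P)$, while $T_Z$ avoids $R(P)$. By (a), $Z\cap S(P)=\{z\}$. Thus \eqref{eq:sep} shows that every path in $G[Z]$ from $u$ to $T_Z$ passes through $z$, and so $h(u)\ge h(z)+1$. Repeat this step until slot $p$ is closed. The process ends because $h\le\Delta$.
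\end{proof}

\begin{lemma}[Adding]\label{lem:add}
From a good position with $p<k$ entries, we can reach a good position with the same first $p$ entries and one further entry. All moves have index at least $p+1$, and at most $\Delta+2$ have index $p+1$. Likewise, a good position with one entry can be reached from the root with at most $\Delta+2$ moves of index $1$.
\end{lemma}
\begin{proof}
Let $P_0,\dots,P_w$ be the \textsc{Push} children of the good position $P$, and let $u_0,\dots,u_w$ be their new vertices. All slots of $P$ are closed, so $\eta(u_j)$ avoids $S(P)$. Being connected, it lies in $\{u_j\}\cup R(P_j)$. These $w+1$ supernodes are therefore distinct.

Each of them is adjacent to $\eta(v_p)$, and hence is its ancestor or its descendant. Those that are ancestors belong to $\Bag(\eta(v_p))$. So for some $j$, the supernode $Z=\eta(u_j)$ satisfies $\eta(v_p)\prec Z$. Move to $P_j$, where (a) and (b) hold.

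To obtain (c), consider the $w+1$ children of $P_j$ for $\textsc{Collapse}_{p+1}$. They have the same stack, which meets $Z$ only in $u_j$. If $u_j\notin T_Z$, then by \eqref{eq:sep} the tree $T_Z$ meets at most one of their regions. If $u_j\in T_Z$, then every region met by $T_Z$ contains a neighbor of $u_j$ in $T_Z$, so at most $w$ regions are met. Move to a child whose region avoids $T_Z$, and apply Lemma~\ref{lem:close}.

At the root, (a) and (b) hold trivially, and only the last paragraph is needed.
\end{proof}

We use two \emph{operations} that take good positions to good positions.
\begin{itemize}
\item $\textsc{Add}_i$ applies Lemma~\ref{lem:add} to a stack with $i-1$ entries. The initial step from the root counts as $\textsc{Add}_1$.
\item $\textsc{Drop}_i$ acts on a stack $(v_1,\dots,v_i,z)$. It applies $\textsc{Collapse}_i$, which gives an almost good position, and then Lemma~\ref{lem:close}. The result is $(v_1,\dots,v_{i-1},z')$ with $\eta(z')=\eta(z)$. We call the number $g$ from that lemma the \emph{advance}.
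\end{itemize}
Both are called operations \emph{on slot $i$}. A \emph{sweep} starts with $k$ entries and performs $\textsc{Drop}_m,\dots,\textsc{Drop}_1$. The owner of the top vertex never changes during a sweep, so by Lemma~\ref{lem:close} the advances satisfy
\begin{equation}\label{eq:sweep}
g_1+\dots+g_m\le\Delta .
\end{equation}

\begin{lemma}[Counters]\label{lem:budget}
Consider a sequence of operations starting from the root. Suppose that, for every $i$, each stretch without an operation on a slot smaller than $i$ contains at most $q$ operations on slot $i$. If $D\ge q(\Delta+2)$, then all required moves are available.
\end{lemma}
\begin{proof}
An operation on slot $i$ makes at least one and at most $\Delta+2$ moves of index $i$. Its other moves come from Lemma~\ref{lem:close}. They witness that the slot is not closed, so they are available by definition. They have larger index and are followed by a move of index $i$.

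Thus the operation leaves counters $j<i$ unchanged, lowers counter $i$ by at most $\Delta+2$, and ends with all counters $j>i$ equal to $D$. The claim follows.
\end{proof}

\subsection{The buffer threshold}

We prove the necessity in Theorem~\ref{thm:buffer}. Sufficiency is proved in Section~\ref{sec:upper}.

Suppose that $\Delta<m\gamma$. We give all edges the same small length and then rescale, so we may assume unit lengths and $\Delta<m(\gamma-2)$. Let $G=G(k,w,\lceil2(\Delta+2)\rceil)$. Suppose that $G$ has a $(\Delta,\gamma,w)$-buffered cop decomposition in which either $w=k$ or all domains are connected. Fill the stack and perform one sweep. We show that $g_i\ge\gamma-2$ for every $i$, which contradicts \eqref{eq:sweep}.

Let $\textsc{Drop}_i$ take the stack $(v_1,\dots,v_i,z)$ to a position $P$ with stack $(v_1,\dots,v_{i-1},z')$, and put $A=\eta(v_i)$. Consider an alternative continuation from $P$ that refills the stack by $\textsc{Add}_{i+1},\dots,\textsc{Add}_k$. Lemma~\ref{lem:budget} with $q=2$ covers both the sweep and this continuation. Let $u$ be the final top vertex and let $\eta=\eta(u)$. Then $A\prec\eta(z)\prec\eta$, and both $v_iz$ and $z'u$ are edges. Hence
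\[
\delta_A(u)\le g_i+2.
\]
By the buffer property, it remains to show that $A\notin\Bag(\eta)$.

If $w=k$, the $k$ distinct owners of the final stack already fill $\Bag(\eta)$, and none of them is $A$.

Suppose instead that $\dom(\eta)$ is connected. It contains $u\in R(P)$ and avoids $S(P)$, so it lies in $R(P)$ by \eqref{eq:sep}. The connected set $A$ also avoids $S(P)$, and it contains $v_i\notin R(P)$. Thus $A$ avoids $R(P)\cup S(P)$, and is not adjacent to $\dom(\eta)$. \qed

\subsection{Exponentially many threateners}

We now prove Theorem~\ref{thm:lower}. Put
\[
\beta=\beta(\alpha),\qquad \rho=\alpha\Delta,\qquad N=\frac{\beta^m}{16m(1+\alpha)},\qquad \theta=1+\frac1{m(1+\alpha)}.
\]
Every vertex is threatened by its owner, so we may assume $N\ge1$. Define $\lambda>0$ by
\begin{equation}\label{eq:lambda}
2^{\lambda\rho}=\frac{2N}{\theta-1}=\frac{\beta^m}{8}.
\end{equation}
Let $q=\lfloor\log_\theta N\rfloor+2$ and $G=G(k,w,q(\Delta+2))$. Suppose for a contradiction that $G$ has a $(\Delta,w)$-cop decomposition in which every vertex has at most $N$ $\rho$-threateners.

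For a good position with stack $(v_1,\dots,v_p)$, form the lists \eqref{eq:lists} of its chain of owners. The \emph{weight} of slot $i$ is
\[
W_i=\sum_{X\in L_i:\ \delta_X(v_i)\le\rho}2^{-\lambda\delta_X(v_i)},
\]
and its \emph{level} is $\lfloor\log_\theta W_i\rfloor$. The weight depends only on $v_{i-1}$ and $v_i$. The owner of $v_i$ contributes $1$, so $1\le W_i\le N$. All levels therefore lie in $\{0,\dots,q-2\}$.

\begin{claim}\label{clm:merge}
Suppose slots $i$ and $i+1$ have weights $b$ and $c$ before $\textsc{Drop}_i$, and slot $i$ has weight $c'$ afterwards. If the advance is $g$, then
\[
2^{-\lambda(g+1)}(b+c)\le\theta c'.
\]
\end{claim}
\begin{proof}
Let the stack change from $(v_1,\dots,v_i,z)$ to $(v_1,\dots,v_{i-1},z')$. The new list of slot $i$ is the disjoint union of the old lists $L_i$ and $L_{i+1}$.

Let $X$ contribute the term $2^{-\lambda d}$ to $b$ or to $c$. Since $\eta(z)\subseteq\dom(X)$ and $v_iz$ is an edge, we have $\delta_X(z')\le d+g+1$. If $d+g+1\le\rho$, then $X$ contributes at least $2^{-\lambda(d+g+1)}$ to $c'$. Otherwise $2^{-\lambda(d+g+1)}<2^{-\lambda\rho}$. There are at most $2N$ terms, so by \eqref{eq:lambda} and $c'\ge1$,
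\[
2^{-\lambda(g+1)}(b+c)\le c'+2N2^{-\lambda\rho}=c'+\theta-1\le\theta c'.\qedhere
\]
\end{proof}

\begin{tcolorbox}
\textsc{Accumulate}:
\begin{enumerate}
\item Use \textsc{Add} operations until the stack has $k$ entries. Let $b_1,\dots,b_k$ be their weights, and put $c_k=b_k$.
\item For $i=m,m-1,\dots,1$: perform $\textsc{Drop}_i$. Let $g_i$ be its advance and $c_i$ the new weight of slot $i$. If $\lfloor\log_\theta c_i\rfloor>\lfloor\log_\theta b_i\rfloor$, return to Step 1 with the current stack.
\item Stop.
\end{enumerate}
\end{tcolorbox}

Each return to Step 1 increases the level vector of the full stack lexicographically, so the procedure stops. Consider a stretch with no operation on a slot below $i$. It contains at most one $\textsc{Add}_i$ and at most $q-2$ operations $\textsc{Drop}_i$ that raise the level. It also contains at most one $\textsc{Drop}_i$ that does not raise the level, since that operation is followed by $\textsc{Drop}_{i-1}$ or by the end of the procedure. Hence Lemma~\ref{lem:budget} applies.

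The last execution of Step 2 is a complete sweep in which no level rises. Thus $c_i<\theta b_i$ for $1\le i\le m$. By Claim~\ref{clm:merge},
\[
2^{\lambda(g_i+1)}\ge\frac{b_i+c_{i+1}}{\theta c_i}\ge\theta^{-2}\Bigl(1+\frac{c_{i+1}}{c_i}\Bigr).
\]
Multiply these inequalities. Using \eqref{eq:sweep}, and then the convexity of $x\mapsto\ln(1+e^x)$, we get
\[
2^{\lambda(\Delta+m)}\ge\theta^{-2m}\prod_{i=1}^m\Bigl(1+\frac{c_{i+1}}{c_i}\Bigr)
\ge\theta^{-2m}\Bigl(1+\Bigl(\frac{c_k}{c_1}\Bigr)^{1/m}\Bigr)^{m}
\ge\theta^{-2m}\Bigl(1+\frac1\beta\Bigr)^m .
\]
The last step uses $c_k\ge1$ and $c_1\le N\le\beta^m$.

Raise both sides to the power $\rho/(\Delta+m)\le\alpha$. Since $\theta^{2m\alpha}\le e^2$ and $(1+1/\beta)^\alpha=\beta$, equation \eqref{eq:lambda} gives
\[
\frac{\beta^m}{8}\ge e^{-2}\beta^{m\Delta/(\Delta+m)},
\qquad\text{that is,}\qquad
\beta^{m^2/(\Delta+m)}\ge\frac8{e^2}>1.08 .
\]
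This fails once $\Delta$ is large in terms of $r$ and $\alpha$. So some vertex has more than $N$ threateners, which proves Theorem~\ref{thm:lower}. \qed

\section{From simultaneous growth to optimal decompositions}\label{sec:upper}

This section proves Theorem~\ref{thm:upper} and the sufficiency in Theorem~\ref{thm:buffer}. Let $G$ be $K_r$-minor-free, and put $\gamma=\Delta/(r-2)$.

\subsection{The construction}

A recursive call receives three arguments: a connected component $H$ of the unassigned vertices, a stack $Y_1\prec\dots\prec Y_p$ of supernodes, and a number $\sigma(y)\ge0$ for each $y\in\partial H$. Here $\partial H$ is the set of vertices outside $H$ with a neighbor in $H$. The value $\sigma(y)$ records how far the owner of $y$ has already grown along the edges from $y$ into $H$. Each call has its own copy of the stack and of $\sigma$. The first call has $H=G$ and an empty stack.

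For $y\in\partial H$ and $v\in H$, let $d_H(y,v)$ be the length of a shortest $y$--$v$ path whose vertices other than $y$ lie in $H$.

\begin{tcolorbox}
$\textsc{Decompose}(H,(Y_1,\dots,Y_p),\sigma)$ performs Step 1 or Step 2, and then Step 3.
\begin{enumerate}
\item \emph{Birth, if every $Y_j$ is adjacent to $H$.}

Choose a root in $H$ and, for each $j$, a neighbor of $Y_j$ in $H$. In a shortest-path tree of $H$, let $T$ be the minimal subtree containing the root and these neighbors. Create a supernode $V(T)$ with skeleton $T$. Make it a child of $Y_p$ (or the root supernode if $p=0$), and put it on top of the stack. Set $\sigma=0$ on $V(T)$.

\item \emph{Growth, if some $Y_i$ is not adjacent to $H$.}

Choose one such $Y_i$ and remove it from the stack. Let $U=\partial H\cap(Y_{i+1}\cup\dots\cup Y_p)$. For $v\in H$, put
\[
\sigma'(v)=\max_{y\in U}\bigl(\sigma(y)+\gamma-d_H(y,v)\bigr),
\]
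where $\max\emptyset=-\infty$. If $\sigma'(v)>0$, add $v$ to the owner of the maximizing $y$, breaking ties by a fixed order on $U$, and set $\sigma(v)=\sigma'(v)$. Finally, increase $\sigma$ by $\gamma$ on $U$.

\item Recurse on each component of the unassigned part of $H$.
\end{enumerate}
\end{tcolorbox}

A birth assigns at least one vertex, and a growth step shortens the stack. The recursion therefore has depth at most $2|V(G)|$. Calls at the same depth have disjoint sets $H$, so the running time is polynomial.

\begin{lemma}\label{lem:valid}
The output is a $(\Delta,r-1)$-cop decomposition with connected domains. Moreover, in every call,
\begin{equation}\label{eq:slack}
\partial H\subseteq Y_1\cup\dots\cup Y_p,\qquad\text{and}\qquad \sigma(y)\le\ell(yv)\ \text{ for each edge $yv$ with $y\notin H$, $v\in H$.}
\end{equation}
\end{lemma}
\begin{proof}
The first part of \eqref{eq:slack} holds because a supernode leaves the stack only when it is not adjacent to $H$. A birth clearly preserves the second part. In a growth step, let $y$ be in $U$ or newly assigned, and let $v\in H$ be a neighbor that stays unassigned. The new value of $\sigma(y)$ satisfies $\sigma(y)-\ell(yv)\le\sigma'(v)\le0$. All other values are unchanged.

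\emph{Width.} A new skeleton touches every stack member, so the stack members are pairwise adjacent. They are also connected, as shown under ``Radius'' below. At a birth, they form a $K_{p+1}$ minor together with $H$. Thus $p\le r-2$.

The final domain of the new supernode $\eta$ lies in $H$. An ancestor of $\eta$ outside the stack never acquires a vertex of $H$, and has no vertex in $\partial H$. So $\Bag(\eta)=\{Y_1,\dots,Y_p,\eta\}$. Whenever a vertex is assigned, its owner and the owners of its assigned neighbors all lie in the stack. Hence adjacent supernodes are comparable. Each supernode is adjacent to its parent, so domains are connected.

\emph{Skeleton.} The tree $T$ has at most $p\le r-2$ leaves other than the root. It is a shortest-path tree in $H$, and hence also in the subgraph $\dom(\eta)$, which contains it.

\emph{Radius.} Suppose that $v$ is assigned through $y\in U$. By the fixed tie-breaking, every vertex after $y$ on a path realizing $d_H(y,v)$ is also assigned through $y$. So $Y=\eta(y)$ stays connected, and, with $\sigma(y)$ denoting the value before the step,
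\[
d_{G[Y]}(v,T_Y)+\sigma'(v)\le d_{G[Y]}(y,T_Y)+\sigma(y)+\gamma .
\]
Follow one branch of the recursion. By induction, $d_{G[Y]}(\cdot,T_Y)+\sigma(\cdot)\le t\gamma$ on the vertices of $Y$ in this branch, where $t$ counts the stack members below $Y$ removed since its birth. As $t\le r-2$, the radius is at most $\Delta$.
\end{proof}

\subsection{Counting threateners}

For the analysis, each call assigns an integer $\mu(X)$ to every $X\preceq Y_p$. Stack members have $\mu=0$. When $Y_i$ is removed with $i<p$, we increase $\mu(X)$ by one for every $X\in L_i\cup\dots\cup L_p$ that is not in the new stack. This includes $Y_i$. When $Y_p$ is removed, the list $L_p$ is discarded, since its members are not ancestors of the new top. Thus $\mu(X)\ge1$ for every $X\preceq Y_p$ outside the stack.

Below, $\dom(X)$ and $\delta_X$ refer to the final decomposition.

\begin{lemma}[Distance]\label{lem:dist}
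In every call, if $X\preceq Y_p$ and $v\in H\cap\dom(X)$, then $\delta_X(v)\ge\mu(X)\gamma$.
\end{lemma}
\begin{proof}
We prove the invariant
\begin{equation}\label{eq:inv}
\delta_X(y)+\sigma(y)\ge\mu(X)\gamma\qquad\text{for all }y\in\partial H\cap\dom(X).
\end{equation}
First we check that it implies the lemma in the same call. If $\mu(X)>0$, then $X$ is outside the stack and so is disjoint from $H$. A shortest path from $X$ to $v$ in $\dom(X)$ therefore enters $H$ by some edge $yv'$. By \eqref{eq:slack} and \eqref{eq:inv}, its length is at least $\delta_X(y)+\ell(yv')\ge\mu(X)\gamma$.

Invariant \eqref{eq:inv} is trivial when $\mu(X)=0$. Suppose a step leaves $\mu(X)$ unchanged. Old boundary vertices still satisfy the invariant because $\sigma$ does not decrease. New boundary vertices were in $H$, so they satisfy it by the preceding paragraph.

Now suppose that the removal of $Y_i$ increases $\mu(X)$. Then $X$ is disjoint from $H$. Every $y\in\partial H\cap\dom(X)$ lies in some $Y_j$ with $j\ge i$, and $j\ne i$ because $Y_i$ is not adjacent to $H$. Hence $y\in U$, and $\sigma(y)$ grows by $\gamma$, as required.

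Finally, let $v\in H\cap\dom(X)$ be newly assigned. Let $y$ be the last vertex outside $H$ on a shortest path from $X$ to $v$ in $\dom(X)$. Then $y\in U$. In terms of the values before the step,
\[
\delta_X(v)+\sigma'(v)\ge\bigl(\delta_X(y)+d_H(y,v)\bigr)+\bigl(\sigma(y)+\gamma-d_H(y,v)\bigr)\ge(\mu(X)+1)\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:buffer}]
Let $X\prec\eta$ with $X\notin\Bag(\eta)$. In the call that creates $\eta$, the supernode $X$ is outside the stack, so $\mu(X)\ge1$. Since $\dom(\eta)\subseteq H$, Lemma~\ref{lem:dist} gives the buffer $\gamma=\Delta/(r-2)$. This implies every smaller buffer as well.
\end{proof}

\begin{lemma}[Potential]\label{lem:pot}
Let $u\ge1$ and $z=u/(1+u)$. In every call, and for every $j\le p$,
\[
b_j:=\sum_{X\in L_j}z^{\mu(X)}\ \le\ B_j:=\sum_{s=0}^{r-1-j}u^s .
\]
\end{lemma}
\begin{proof}
A birth creates a list with $b_j=1$. Removing the top does not affect the remaining lists. Suppose that $Y_i$ is removed with $i<p$. Lists below $i$ are unchanged. For $j>i$, the new value at slot $j$ is at most $b_{j+1}\le B_{j+1}\le B_j$.

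The new list at slot $i$ is $L_i\cup L_{i+1}$, and all its terms except that of $Y_{i+1}$ are multiplied by $z$. Using $z=(1-z)u$ and $B_i=1+uB_{i+1}$, its value is
\[
1+z(b_i+b_{i+1}-1)\le zB_i+(1-z)(1+uB_{i+1})=B_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Consider the start of the call that assigns a vertex $v$. Apart from a supernode born in this call, every $\alpha\Delta$-threatener $X$ of $v$ satisfies $X\preceq Y_p$. By Lemma~\ref{lem:dist}, it has $\mu(X)\le\alpha(r-2)$. Lemma~\ref{lem:pot} then bounds the number of threateners by
\[
1+z^{-\alpha(r-2)}\sum_{j=1}^{p}B_j\ \le\ r^2\bigl(u(1+1/u)^{\alpha}\bigr)^{r-2}.
\]
The choice $u=1$ gives $r^22^{\alpha(r-2)}$. For $\alpha\ge1$, the choice $u=\alpha$ gives at most $r^2(e\alpha)^{r-2}$.
\end{proof}

\section{Applications}

\begin{enumerate}
\item \textbf{Covers by enlarged supernodes.} The sparse covers of \cite{Fil24} start from the sets $\{v\in\dom(\eta):\delta_\eta(v)\le\rho\}$. The number of these sets that contain $v$ is exactly the number of its $\rho$-threateners. By Theorem~\ref{thm:lower}, for $\rho=\Omega(\Delta)$ this overlap is exponential in $r$ on some graphs, whichever cop decomposition is used. By Theorem~\ref{thm:upper}, polynomial overlap is attainable up to $\rho=\Theta(\Delta\log r/r)$.

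\item \textbf{Trading width for buffer.} Theorem~\ref{thm:buffer} shows that extra width does not enlarge the buffer when domains are connected. With arbitrary domains, it helps very little. Suppose that every weighted graph of treewidth at most $r-2$ has a $(\Delta,\gamma,w)$-buffered cop decomposition, where $\gamma\le\Delta$. Every $(\gamma/2)$-threatener of $v$ lies in $\Bag(\eta(v))$. After rescaling, Theorem~\ref{thm:lower} with $\alpha=\gamma/(2\Delta)$ gives
\[
w\ge\frac{2^{(r-2)\gamma/(4\Delta)}}{32r}.
\]
So a constant ratio $\Delta/\gamma$ forces exponential width.
\end{enumerate}

\section{Concluding Remarks}

\paragraph{Scope of the lower bounds.} The proofs never use that skeletons consist of shortest paths. They apply to arbitrary trees of maximum degree at most $w$, including single vertices. They do rely on the radius being measured inside the supernode.

\paragraph{Open Questions.}
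\begin{enumerate}
\item What is the exact base of the exponential? For $\alpha=1$ it lies between the golden ratio and $2$.
\item Is there a distribution over $(\Delta,r-1)$-cop decompositions in which each fixed vertex has $\mathrm{poly}(r)$ $\Delta$-threateners in expectation? Our procedure chooses its vertex after seeing the decomposition.
\item How do the bounds change if the radius of a supernode is measured in its domain?
\end{enumerate}

\end{document}
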